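\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title[Solutions with infinite area]{Viscosity solutions of the Lagrangian mean curvature equation with infinite area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Lipschitz viscosity solutions of the Lagrangian mean curvature equation whose gradient graphs have infinite area, although the phase is arbitrarily close to a constant in $C^{\alpha}$ for any given $\alpha<1$. For small $\alpha$ the Hessian need not be a measure. We determine exactly the dimensions and the constants for which this happens.
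\end{abstract}
\maketitle

\section{Introduction}
We study how irregular a viscosity solution of the Dirichlet problem
\begin{equation}\label{DP}
\begin{cases}
F(D^2u)=\sum_{i=1}^n\arctan\lambda_i=\psi(x)&\text{in }\Omega\\
u=\phi&\text{on }\partial\Omega
\end{cases}
\end{equation}
can be. Here $\Omega\subset\R^n$, the $\lambda_i$ are the eigenvalues of $D^2u$, and the phase $\psi:\Omega\to(-n\frac\pi2,n\frac\pi2)$ is continuous. Let $\Reg(u)$ be the largest open set on which $u$ is $C^2$, and let $\Sing(u)=\Omega\setminus\Reg(u)$. The area of the regular part of the Lagrangian graph $\{(x,Du(x))\}$ over a set $E$ is
\[
\cA(u,E)=\int_{E\cap\Reg(u)}\sqrt{\det(I+(D^2u)^2)}\,dx .
\]
Our examples have phase close to a constant $\Theta$, where
\begin{equation}\label{range}
n\ge4\ \text{ and }\ |\Theta|\le(n-2)\frac\pi2,\qquad\text{or}\qquad n=3\ \text{ and }\ |\Theta|=\frac\pi2 .
\end{equation}

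We prove three theorems.

\begin{theorem}\label{area}
Assume \eqref{range}, and let $\alpha\in(0,1)$ and $\varepsilon>0$. There are a phase $\psi$ with $\|\psi-\Theta\|_{C^{\alpha}(B_1)}<\varepsilon$ and a Lipschitz viscosity solution $u$ of $F(D^2u)=\psi$ in $B_1\subset\R^n$ such that $\Sing(u)$ has measure zero and
\[
\cA(u,B_{1/2})=\infty .
\]
If $n=3$, then $u$ is a quadratic polynomial outside $B_{1/2}$.
\end{theorem}

\begin{theorem}\label{nonBV}
Assume \eqref{range}, and let $\varepsilon>0$. For some $\alpha,p\in(0,1)$ there are $\psi$ and $u$ as in Theorem \ref{area} which also satisfy
\[
\int_{B_{1/2}\cap\Reg(u)}|D^2u|^p\,dx=\infty,\qquad \dim_{\mathcal H}\Sing(u)>n-\varepsilon .
\]
In particular $Du\notin BV(B_{1/2})$, and $u$ is not a difference of convex functions.
\end{theorem}

\begin{theorem}\label{pos}
Let $u$ be a locally Lipschitz viscosity solution of $F(D^2u)=\psi$ in $\Omega$, with $\psi$ continuous.
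\begin{enumerate}
\item If $|\psi|>(n-2)\frac\pi2$, or if $n\le3$ and $|\psi|<\frac\pi2$, then $Du\in BV_{loc}(\Omega)$ and $\cA(u,E)<\infty$ for every compact $E\subset\Omega$.
\item If $n=4$ and $\psi\equiv0$, then $Du\in BV_{loc}(\Omega)$.
\end{enumerate}
\end{theorem}

Thus the range \eqref{range} is sharp. For $n\ge2$ and $|\Theta|<n\frac\pi2$, all Lipschitz solutions with continuous phase near $\Theta$ have locally finite area exactly when \eqref{range} fails. The same is true of the property $Du\in BV_{loc}$.

Area is the quantity that this equation is expected to control. For a $C^2$ function,
\begin{equation}\label{cal}
\det(I+iD^2u)=e^{iF(D^2u)}\sqrt{\det(I+(D^2u)^2)},
\end{equation}
and the left side is a null Lagrangian. This is the calibration of Harvey-Lawson \cite{HL}. It shows that gradient graphs of constant phase minimize area. It also shows that a $C^2$ function whose phase is within $\varepsilon<\frac\pi2$ of a constant, and which equals a quadratic near $\partial B_1$, has at most $\sec\varepsilon$ times the area of that quadratic. By Theorem \ref{area}, no such bound holds for viscosity solutions.

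Problem \eqref{DP} is well understood when $|\psi|\ge(n-2)\frac\pi2$, where the level sets of $F$ bound convex sets \cite{Y}. Wang-Yuan \cite{WaY} proved Hessian estimates for constant phase. Bhattacharya \cite{B} solved \eqref{DP} classically for $C^{1,1}$ supercritical phases and continuous boundary data. Critical phases were reached in \cite{BMS}, and Lipschitz ones in \cite{CZZ}. Below the critical value one has to work with viscosity solutions. These exist and are unique on uniformly convex domains for constant phase \cite{HL0,B}. Cirant-Payne \cite{CP} proved comparison for continuous phases that avoid the special values $(n-2k)\frac\pi2$. At those values comparison can fail, as shown by Brustad \cite{Br}, and so can uniqueness, as shown by Bhattacharya-Ogden \cite{BO}.

Singular solutions of constant subcritical phase were found by Nadirashvili-Vl\u{a}du\c{t} \cite{NV}, Wang-Yuan \cite{WdY}, and Bhattacharya-Orriols-Skorobogatova \cite{BOS}. Their gradient graphs are minimal. Mooney-Savin \cite{MS} constructed a solution that is not $C^1$ and whose gradient graph is not minimal; see also Fan \cite{F}. That solution is semi-convex, so it still has finite area and its Hessian is a measure. For the failure of interior gradient estimates, and what remains of them, see \cite{FLW,LW}. To our knowledge, no viscosity solution with infinite area, or with $Du\notin BV_{loc}$, was known for any continuous phase.

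The proof of Theorems \ref{area} and \ref{nonBV} takes place in $\R^3$. If $D^2u$ has signature $(+,+,-)$ and all its eigenvalues are large, then the phase is close to $\frac\pi2$. A smooth compactly supported perturbation that keeps this signature cannot change $\int|\det D^2u|$. The new point is that a perturbation with one singular point can increase it. The singularity is modeled on the cone
\[
\max\{y-|s_1|,\,-y-|s_2|\}.
\]
No test function touches this cone at its vertex, so the equation imposes nothing there. But the vertex carries a Jacobian of the wrong sign, and the regular part of the graph must compensate by covering a tetrahedron of gradients twice. We then insert smaller copies of this perturbation where the Hessian is larger, and the area grows geometrically.

Several ingredients have precedents. Saddle cones of this kind occur in the counterexamples of Martinez-Maure \cite{MM} and Panina \cite{P} to a conjecture of Alexandrov. That a maximum of functions with one concave direction can behave as if it had two is familiar from the work of Diederich-Forn\ae ss \cite{DF}. Singular points that admit no test function, with a Hessian that blows up so as to keep the phase continuous, are used in \cite{Br,BO}. Rank one oscillations and their iteration are standard in convex integration \cite{MSv,CFM}.

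\begin{remark}
The examples are not caused by a failure of uniqueness. If $n\ge4$, $\Theta$ is not a special value, and $\varepsilon$ is small, then by \cite{CP} the function $u$ is the only solution of \eqref{DP} with its boundary values.
\end{remark}

\begin{remark}
Our examples do not reach constant or Lipschitz phases. They are built from compactly supported perturbations, which the comparison principle rules out when the phase is constant. Except for Theorem \ref{pos}(2), we do not decide whether $Du\in BV_{loc}$ for constant subcritical phases in dimension $n\ge4$. Theorem \ref{nonBV} shows that a proof could not be stable under small H\"older perturbations of the phase. We also do not know whether, for a H\"older phase, $\Sing(u)$ can have positive measure.
\end{remark}

Section two fixes the class of functions used in the construction. Section three builds the singular point. Section four iterates it and proves Theorems \ref{area} and \ref{nonBV}. Section five proves Theorem \ref{pos}, and section six (appendix) contains two lemmas from linear algebra.

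\section{Preliminaries}
Until section five, $x\in\R^3$ and $\alpha\in(0,1)$ is fixed. Let $\cS$ be the open set of symmetric $3\times3$ matrices with two positive eigenvalues and one negative eigenvalue. We write
\[
J=\diag(1,1,-1),\qquad Q_A(x)=\tfrac12Ax\cdot x,\qquad Q=Q_J .
\]
Since $\arctan\lambda+\arctan(1/\lambda)=\frac\pi2\operatorname{sgn}\lambda$, we have
\begin{equation}\label{inv}
F(A)=\frac\pi2-F(A^{-1})\qquad\text{for }A\in\cS .
\end{equation}

\begin{definition}
A locally Lipschitz function $v$ on $\R^3$ is \emph{admissible} if there is a finite set $Z$ such that
\begin{enumerate}
\item $v$ is smooth and $D^2v\in\cS$ on $\R^3\setminus Z$,
\item $N_v=(D^2v)^{-1}$, extended by zero on $Z$, is locally $C^{\alpha}$,
\item no $C^2$ function touches $v$ from above or from below at a point of $Z$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{visc}
Let $v$ be admissible, $K>0$, and $c\in\R$. Then $Kv(x)+\frac c2|t|^2$, where $t\in\R^{n-3}$, is a viscosity solution in $\R^n$ with the continuous phase
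\[
\frac\pi2-F\big(N_v(x)/K\big)+(n-3)\arctan c .
\]
\end{lemma}
\begin{proof}
For $x\notin Z$ the equation holds classically by \eqref{inv}. For $x\in Z$ there is no test function, since its restriction to $\{t=\text{const}\}$ would give one for $v$.
\end{proof}

Admissibility is preserved by adding an affine function, multiplying by a positive constant, and composing with an invertible affine map. It is also preserved by the following gluing. Suppose $v$ is admissible with $D^2v=A$ on an open set $U$, and $Q_A+w$ is admissible with $w$ compactly supported in $U$. Then $v+w$ is admissible.

\begin{definition}
Let $A,B\in\cS$ and $\theta>0$. We write $A\xrightarrow{\theta}B$ if for every nonempty bounded open set $U$ there are a function $w$ compactly supported in $U$ and an open set $U'\subset U$ such that $Q_A+w$ is admissible, $A+D^2w=B$ on $U'$, and
\[
|\det B|\,|U'|>\theta\,|\det A|\,|U| .
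\]
\end{definition}
It is enough to check this for $U=B_1$. Indeed, finitely many disjoint balls fill any $U$ up to a set of small measure, and the scaling $w\mapsto r^2w((x-x_0)/r)$ preserves Hessians. By gluing,
\begin{equation}\label{trans}
A\xrightarrow{\theta}B\ \text{ and }\ B\xrightarrow{\theta'}B'\quad\text{imply}\quad A\xrightarrow{\theta\theta'}B' .
\end{equation}

\section{A singular point that creates area}
\begin{theorem}\label{vertex}
There is an admissible function $v$ that is smooth off the origin, equals $Q$ outside a compact subset of $B_1$, and satisfies
\[
\int_{B_1}|\det D^2v|\,dx>|B_1| .
\]
\end{theorem}

\begin{proof}
Put $q=(5-\alpha)/4\in(1,2)$ and write $x=(x',x_3)$. We proceed in five steps.

\medskip\noindent
Step 1. A homogeneous saddle of degree $q$.

Fix $\delta\in(0,1)$ with $\delta^{q/2}<q-1$, and let
\[
H(x)=(|x'|^2+\delta x_3^2)^{q/2}-(x_3^2+\delta|x'|^2)^{q/2}.
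\]
If $M$ is positive definite, the Hessian of $(Mx\cdot x)^{q/2}$ lies between $q(q-1)$ and $q$ times $(Mx\cdot x)^{q/2-1}M$. With $c_0=q(q-1-\delta^{q/2})>0$, this gives $D^2H\ge c_0|x|^{q-2}$ on horizontal directions and $H_{33}\le-c_0|x|^{q-2}$. By homogeneity and continuity there is $\kappa\in(0,\frac12)$ such that, for all $x\ne0$ and all unit vectors $\xi$,
\begin{equation}\label{cones}
\begin{aligned}
D^2H(x)\xi\cdot\xi&\ge\kappa|x|^{q-2},& J\xi\cdot\xi&>0&&\text{if }|\xi_3|\le\kappa,\\
D^2H(x)\xi\cdot\xi&\le-\kappa|x|^{q-2},& J\xi\cdot\xi&<0&&\text{if }|\xi'|\le\kappa .
\end{aligned}
\end{equation}

\medskip\noindent
Step 2. The cone and its smoothing.

Let $\sigma=\kappa/2$. For $z\in\R^3$ we use the linear coordinates
\[
y=z_1/\sigma,\qquad s_1=z_3+\sigma z_2,\qquad s_2=z_3-\sigma z_2,
\]
and we set $G_0=\max\{y-|s_1|,-y-|s_2|\}$. Let $\rho$ be a smooth even function with $\rho(t)=|t|$ for $|t|\ge1$ and $\rho''>0$ on $(-1,1)$. Define
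\[
\omega=2y-\rho(s_1)+\rho(s_2),\qquad G=\tfrac12\big(\rho(\omega)-\rho(s_1)-\rho(s_2)\big),\qquad \mu=\tfrac12(1+\rho'(\omega))\in[0,1].
\]
Then $G-G_0$ is bounded, all derivatives of $G$ of positive order are bounded, and
\begin{align}
DG&=\mu\big(Dy-\rho'(s_1)Ds_1\big)+(1-\mu)\big(-Dy-\rho'(s_2)Ds_2\big),\label{DG}\\
D^2G&=\tfrac12\rho''(\omega)\,D\omega\otimes D\omega-\mu\rho''(s_1)\,Ds_1\otimes Ds_1-(1-\mu)\rho''(s_2)\,Ds_2\otimes Ds_2.\label{D2G}
\end{align}
We call the bounded set $\{|\omega|,|s_1|,|s_2|<1\}$ the core. Outside the core, at least one of the last two terms of \eqref{D2G} vanishes. Inside it, all three terms are nonzero and $D\omega,Ds_1,Ds_2$ are independent, so $\det D^2G>0$.

Let $T$ be the closed tetrahedron with vertices $Dy\pm Ds_1$ and $-Dy\pm Ds_2$. By \eqref{DG}, $DG$ maps the core bijectively onto the interior of $T$, and maps the rest of $\R^3$ into $\partial T$. Hence, for every ball $B_R$ containing the core,
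\begin{equation}\label{degG}
\deg(DG,B_R,p)=\chi_T(p)\qquad\text{for }p\notin\partial T .
\end{equation}

We record two more facts. Since $D\omega=2Dy-\rho'(s_1)Ds_1+\rho'(s_2)Ds_2$,
\begin{equation}\label{dirs}
|(D\omega)_3|\le\sigma|D\omega|,\qquad |(Ds_i)'|\le\sigma|Ds_i|,\qquad |D\omega|,\,|Ds_i|\ge1 .
\end{equation}
Since $\rho(t)-t\rho'(t)$ is bounded, so are $z\cdot D\omega-\omega$ and $G-z\cdot DG$. In particular, $z\cdot D\omega$ and $z\cdot Ds_i$ are bounded wherever the corresponding term of \eqref{D2G} is nonzero.

\medskip\noindent
Step 3. Collapsing the core to a point.

Let $\eta=|x|^q$, $z=x/\eta$, and $g(x)=\eta\,G(z)$. Since $|z|=|x|^{1-q}$, the point $z$ lies outside the core when $|x|$ is small. We compute
\begin{align}
Dg&=DG(z)+(G-z\cdot DG)D\eta,\label{Dg}\\
g_{ij}&=\eta^{-1}D^2G(z)(e_i-\eta_iz)\cdot(e_j-\eta_jz)+(G-z\cdot DG)\eta_{ij}.\notag
\end{align}
In the first term of $g_{ij}$, each vector $\nu=D\omega,Ds_1,Ds_2$ that contributes to \eqref{D2G} is replaced by $\nu-(z\cdot\nu)D\eta=\nu+O(|x|^{q-1})$. By \eqref{dirs}, there is $r_0\in(0,1)$ such that at each point with $0<|x|<r_0$,
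\begin{equation}\label{D2g}
D^2g=c_1\,\nu\otimes\nu-c_2\,e\otimes e+E,\qquad c_1,c_2\ge0,\qquad |E|\le C|x|^{q-2},
\end{equation}
where $\nu$ and $e$ are unit vectors with $|\nu_3|\le\kappa$ and $|e'|\le\kappa$.

For $k\ge1$ and $|x|<1$ we have $|D^kz|\le C|x|^{1-q-k}\le C|x|^{-kq}$, so $|D^k(G(z))|\le C|x|^{-kq}$. Also $|G(z)|\le C|x|^{1-q}$. The product rule gives
\begin{equation}\label{D3}
|D^3g|+|D^3H|\le C|x|^{-2q}.
\end{equation}

\medskip\noindent
Step 4. Definition of $v$.

Choose $\varepsilon_1>0$ with $\varepsilon_1|E|\le\frac\kappa2|x|^{q-2}$ in \eqref{D2g}, and choose $\zeta\in C_c^\infty(B_{r_0})$ equal to $1$ on $B_{r_0/2}$. Let
\[
v=Q+\varepsilon_0\,\zeta\,(H+\varepsilon_1g),
\]
where $\varepsilon_0>0$ is so small that $D^2v\in\cS$ for $|x|\ge r_0/2$ and $T'=\varepsilon_0\varepsilon_1T\subset B_1$. By \eqref{Dg}, $v$ is locally Lipschitz.

\begin{claim}
The function $v$ is admissible with $Z=\{0\}$.
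\end{claim}

Let $0<|x|\le r_0/2$. Every unit vector $\xi\perp e$ has $|\xi_3|\le\kappa$. So by \eqref{cones} and \eqref{D2g}, $D^2v\ge\frac12\varepsilon_0\kappa|x|^{q-2}$ on the plane $e^\perp$. The normalized projection $\xi$ of $e_3$ onto $\nu^\perp$ has $|\xi'|\le\kappa$, so $D^2v\,\xi\cdot\xi\le-\frac12\varepsilon_0\kappa|x|^{q-2}$. By the min-max principle, $D^2v\in\cS$ and $|N_v|\le C|x|^{2-q}$. With \eqref{D3} this gives
\[
|DN_v|\le C|N_v|^2|D^3v|\le C|x|^{4-4q}=C|x|^{\alpha-1}.
\]
Since $2-q\ge\alpha$, these two bounds show that $N_v$ is $C^\alpha$ near $0$.

Next, $v=\varepsilon_0\varepsilon_1G_0+O(|x|^q)$. A test function at $0$ would therefore give a linear function lying above or below $G_0$. None lies above, because $G_0=|y|$ on the line $s_1=s_2=0$. None lies below, because $G_0=-1$ at the four points $(y,s_1,s_2)=(-1,0,\pm2)$, $(1,\pm2,0)$, whose sum is zero. This proves the claim.

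\medskip\noindent
Step 5. Counting preimages.

Fix $p\in B_1\setminus\partial T'$. By \eqref{Dg}, on $\partial B_r$ we have
\[
Dv(x)=\varepsilon_0\varepsilon_1DG(r^{-q}x)+O(r^{q-1}),
\]
and for small $r$ the first term takes values in $\partial T'$. By \eqref{degG} and homotopy invariance, $(Dv-p)/|Dv-p|$ has degree $\chi_{T'}(p)$ on $\partial B_r$ when $r$ is small. On $\partial B_1$ we have $Dv=Jx$, and the degree is $-1$. Hence
\[
\deg(Dv,B_1\setminus\overline{B_r},p)=-1-\chi_{T'}(p).
\]
Since $\det D^2v<0$, each preimage of $p$ contributes $-1$. So $p$ has at least $1+\chi_{T'}(p)$ preimages in $B_1\setminus\{0\}$. By the area formula, $\int_{B_1}|\det D^2v|\ge|B_1|+|T'|$.
\end{proof}

\section{Proof of Theorems \ref{area} and \ref{nonBV}}
We first show that almost all of $\int|\det D^2v|$ can be moved onto a set where the Hessian is a prescribed constant matrix.

\begin{lemma}\label{lam}
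If $A,B\in\cS$ and $|\det B|\ge|\det A|$, then $A\xrightarrow{\theta}B$ for every $\theta\in(0,1)$.
\end{lemma}
\begin{proof}
By Lemma \ref{chain} and \eqref{trans}, we may assume that $B-A=c\,\nu\otimes\nu$ with $|\nu|=1$. The determinant is affine along rank one lines, so
\[
\det(A+t(B-A))=(1+td)\det A
\]
for some $d\ge0$. Thus $A+t(B-A)\in\cS$ whenever $1+td>0$.

Choose $\mu$ with $\theta<\mu(1+d)<1$. The upper bound allows us to choose a smooth $1$-periodic function $f$ with $1+df''>0$ everywhere and $f''=1$ on an interval of length $\mu$. Given $U$, take $\zeta\in C_c^\infty(U)$ with $0\le\zeta\le1$ and $\zeta=1$ on an open set of nearly full measure in $U$. Let $w=c\,\zeta\,r^2f(\nu\cdot x/r)$. Then
\[
A+D^2w=A+\zeta f''(\nu\cdot x/r)\,(B-A)+O(r),
\]
which lies in $\cS$ for small $r$. It equals $B$ on an open set whose measure tends, as $r\to0$, to a number as close to $\mu|U|$ as we like. Since $\mu|\det B|=\mu(1+d)|\det A|>\theta|\det A|$, the lemma follows.
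\end{proof}

\begin{lemma}\label{gain}
There are $\theta>1$ and $D_0>1$ such that $J\xrightarrow{\theta}B$ for all $B\in\cS$ with $|\det B|\ge D_0$.
\end{lemma}
\begin{proof}
Let $v$ be given by Theorem \ref{vertex}. Choose a closed annulus $R\subset B_1\setminus\{0\}$ and $\theta>1$ with $\int_R|\det D^2v|>\theta^2|B_1|$. Let $D_0=1+\max_R|\det D^2v|$.

Consider the cubes of a grid of side $r$ that lie in $R$. Let $x_i$ be their centers and $P_i$ the second order Taylor polynomial of $v$ at $x_i$. Let $\zeta_i$ be rescaled copies of one cutoff function, supported in these cubes and equal to $1$ on the concentric cubes of side $(1-\delta)r$. The function $\tilde v=v+\sum\zeta_i(P_i-v)$ satisfies $|D^2\tilde v-D^2v|\le C_\delta r$. If $\delta$ and then $r$ are small, $\tilde v$ is admissible and
\[
\sum_i|\det D^2v(x_i)|\,(1-\delta)^3r^3>\theta^2|B_1| .
\]
On the $i$th inner cube $D^2\tilde v=D^2v(x_i)$. We apply $D^2v(x_i)\xrightarrow{1/\theta}B$ there, by Lemma \ref{lam}. The resulting Hessian equals $B$ on an open set $U'\subset B_1$ with $|\det B||U'|>\theta|B_1|$.
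\end{proof}

Let $\cC=(0,1)^3$. The next lemma is what allows $\alpha$ to be close to $1$. Its point is that $\tau$ does not depend on $\Lambda$.

\begin{lemma}\label{focus}
For every $\theta'\in(0,1)$ there are $\tau\in(0,1)$ and $m\in\mathbb N$ with $m\tau^3>\theta'$ and the following property. For every $\Lambda\ge2$ there is $w\in C_c^\infty(\cC)$ such that $J+D^2w\in\cS$ everywhere, and $J+D^2w=\Lambda J$ on $m$ disjoint translates of $(\tau/\Lambda)\cC$.
\end{lemma}
\begin{proof}
Let $\mu\in(0,1)$ be close to $1$. Choose a smooth $1$-periodic $f$ with $f(0)=0$, with $1+f''=\Lambda$ on $(0,\mu/\Lambda)$, and with $1+f''\ge(1-\mu)/2$ everywhere. Then $\int_0^1|f''|\le2$, so $|f|,|f'|\le2$. Take $\zeta\in C_c^\infty(\cC)$ with $0\le\zeta\le1$ and $\zeta=1$ on a concentric cube of volume $\mu$. Let
\[
w=\zeta\,r^2\big(f(x_1/r)+f(x_2/r)-f(x_3/r)\big).
\]
Then $J+D^2w=J\diag(1+\zeta f''(x_i/r))+O(r)$, with an error independent of $\Lambda$. The entries $1+\zeta f''$ are at least $(1-\mu)/2$. So $J+D^2w\in\cS$ for a small $r$ that does not depend on $\Lambda$. Each period cube on which $\zeta=1$ contains a cube of side $\mu r/\Lambda$ where $J+D^2w=\Lambda J$. Let $m$ be the number of these period cubes and $\tau=\mu r$. Then $m\tau^3\to\mu^4$ as $r\to0$, so it suffices to take $\mu^4>\theta'$ and $r$ small.
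\end{proof}

We now iterate a single perturbation.

\begin{lemma}\label{iter}
Let $b_1\ge b_2>1$ and $h>0$. Put $\ell_i=\sqrt{h/b_i}$ and $L=\diag(\ell_1,\ell_2,\ell_2)$. Let $v=Q+w$ be admissible, with $w$ compactly supported in $\cC$. Suppose that $D^2v=\diag(b_1,b_2,-b_2)$ on $m$ disjoint boxes $x_i+L\cC$ whose closures lie in $\cC$. Put $\gamma=m\det L<1$, and assume that
\begin{equation}\label{cond}
hb_1<1,\qquad b_2\,\ell_1^{\beta}>1\quad\text{for some }\beta\in(0,\alpha].
\end{equation}
Then there are admissible functions $u_j$ converging uniformly to a locally Lipschitz function $u$, equal to $Q$ outside $\cC$, such that
\begin{enumerate}
\item $N_{u_j}$ converges in $C^\beta(\R^3)$ to a limit $N$,
\item $D^2u=\diag(b_1^j,b_2^j,-b_2^j)$ on an open set $E_j\subset\cC$ with $|E_j|=\gamma^j|E_0|>0$, for each $j\ge0$,
\item $\Sing(u)$ has measure zero, and $\dim_{\mathcal H}\Sing(u)\ge s=3-\log\gamma/\log\ell_2$.
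\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi_i(x)=x_i+Lx$. For a word $I=(i_1,\dots,i_j)$ let $\Phi_I=\Phi_{i_1}\circ\dots\circ\Phi_{i_j}$. The $m^j$ disjoint boxes $\Phi_I\cC$ form generation $j$. Define
\[
w_j=h^j\sum_{|I|=j}w\circ\Phi_I^{-1},\qquad u_j=Q+w_0+\dots+w_j,
\]
with $w_0=w$ and $u_{-1}=Q$. We have $\diag(b_1,b_2,-b_2)=hL^{-1}JL^{-1}$. So by induction, on each box $\Phi_I\cC$ of generation $j$,
\begin{equation}\label{self}
u_{j-1}=h^jQ\circ\Phi_I^{-1}+\text{affine},\qquad u_j=h^jv\circ\Phi_I^{-1}+\text{affine}.
\end{equation}
By gluing, each $u_j$ is admissible. Since $|w_j|\le Ch^j$ and $|Dw_j|\le C(h/\ell_1)^j=C(hb_1)^{j/2}$, the $u_j$ converge uniformly to a locally Lipschitz function $u$.

By \eqref{self},
\[
N_{u_j}-N_{u_{j-1}}=h^{-j}\sum_{|I|=j}L^j\big((N_v-J)\circ\Phi_I^{-1}\big)L^j .
\]
The function $N_v-J$ is $C^\beta$ and compactly supported in $\cC$, so the summands have disjoint supports. The operator norms of $h^{-j/2}L^j$ and $L^{-j}$ are $b_2^{-j/2}$ and $\ell_1^{-j}$. Therefore
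\[
\|N_{u_j}-N_{u_{j-1}}\|_{C^\beta}\le C(b_2\ell_1^\beta)^{-j},
\]
and (1) follows from \eqref{cond}.

Let $E_0$ be the set of points of $\cC$ outside the support of $w$ and outside the closed boxes of generation one. It is open and nonempty. On $E_j=\bigcup_{|I|=j}\Phi_IE_0$ we have $u=u_{j-1}$, so (2) follows from \eqref{self}.

Outside the closed boxes of generation $j$ we have $u=u_{j-1}$, which is smooth off a finite set. Hence $|\Sing(u)|\le\gamma^j$ for all $j$. Let $X$ be the set of points that lie in a closed box of every generation. By (2), $D^2u$ is unbounded near each point of $X$, so $X\subset\Sing(u)$. Give each box of generation $j$ the mass $m^{-j}$, and let $\mathfrak m$ be the limiting probability measure on $X$. If $\ell_2^{j+1}<r\le\ell_2^j$, comparing volumes shows that a ball of radius $r$ meets at most $C\ell_2^{3j}(\det L)^{-j}$ closed boxes of generation $j$. Its $\mathfrak m$-measure is then at most $C(\ell_2^3/\gamma)^j=C\ell_2^{js}\le C'r^s$. The mass distribution principle gives (3).
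\end{proof}

\begin{proof}[Proof of Theorem \ref{area}]
Let $\theta$ and $D_0$ be as in Lemma \ref{gain}, and put $\Lambda_0=D_0^{1/3}$. We apply $J\xrightarrow{\theta}\Lambda_0J$ with $U=\cC$, and fill most of $U'$ with cubes from a fine grid. This gives an admissible function whose Hessian is $\Lambda_0J$ on $m_0$ disjoint cubes of side $\ell_0$, with closures in $\cC$, where
\[
m_0(\Lambda_0\ell_0)^3>\theta,\qquad \Lambda_0\ell_0<1 .
\]
Let $\tau$, $m$, and $w$ be given by Lemma \ref{focus} with $\theta'=1/\theta$. In each of the cubes $x_i+\ell_0\cC$ we add $\Lambda_0\ell_0^2\,w((x-x_i)/\ell_0)$. The result is admissible. Its Hessian is $bJ$ on $m_0m$ disjoint cubes of side $\ell$, where
\[
b=\Lambda_0\Lambda,\qquad \ell=\ell_0\tau/\Lambda .
\]
We use Lemma \ref{iter} with $b_1=b_2=b$, $h=b\ell^2$, and $\beta=\alpha$. We have $hb=(\Lambda_0\ell_0\tau)^2<1$. Also $b\ell^\alpha=\Lambda_0(\ell_0\tau)^\alpha\Lambda^{1-\alpha}>1$ once $\Lambda$ is large. So \eqref{cond} holds. Moreover,
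\[
\gamma b^3=m_0(\Lambda_0\ell_0)^3\cdot m\tau^3>1 .
\]
The sets $E_j$ are disjoint, since $D^2u$ takes different values on them. Hence
\begin{equation}\label{infdet}
\int_{\cC\cap\Reg(u)}|\det D^2u|\ge|E_0|\sum_{j\ge0}(\gamma b^3)^j=\infty .
\end{equation}

For $K>0$, $c\in\R$, and $t\in\R^{n-3}$, define
\begin{equation}\label{U}
\hat u(x,t)=\frac K{16}\,u(4x)+\frac c2|t|^2,\qquad \psi=\frac\pi2-F\big(N(4x)/K\big)+(n-3)\arctan c .
\end{equation}
Apply Lemma \ref{visc} to $u_j(4x)/16$. Viscosity solutions are stable under uniform convergence of the solutions and of the phases \cite{CIL}. So $\hat u$ is a viscosity solution of $F(D^2\hat u)=\psi$ in $\R^n$. Since $F$ is Lipschitz and $F(0)=0$, the middle term of $\psi$ has $C^\beta$ norm at most $C/K$.

Replacing $\hat u$ by $-\hat u$ changes the sign of the phase, so we may assume $\Theta\ge0$. If $n=3$, then $\Theta=\frac\pi2$ and there is no variable $t$. If $n\ge4$, the numbers $\frac\pi2+(n-3)\arctan c$ fill the interval $(-(n-4)\frac\pi2,(n-2)\frac\pi2)$, whose closure contains $\Theta$. In both cases we can choose $c$ and $K$ so that $\|\psi-\Theta\|_{C^\beta}<\varepsilon$.

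The set $\frac14\overline{\cC}\times\{|t|\le\frac15\}$ lies in $B_{1/2}$. The area density of $\hat u$ is at least $K^3|\det D^2u(4x)|$. So \eqref{infdet} gives $\cA(\hat u,B_{1/2})=\infty$. The singular set has measure zero by Lemma \ref{iter}(3). When $n=3$, we have $\hat u=KQ$ outside $\frac14\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonBV}]
Use admissible functions with exponent $\frac12$, and let $\theta$ and $D_0$ be as in Lemma \ref{gain}. Choose $b_2>1$ with $b_2^2<\theta$, and then $b_1\ge\max\{b_2,D_0\}$. Apply
\[
J\xrightarrow{\theta}\diag(b_1,b_2,-b_2)
\]
with $U=\cC$. For all small $h$, the boxes of a grid of translates of $L\cC$ whose closures lie in $U'$ have total volume $\gamma>\theta/(b_1b_2^2)$. This lower bound does not depend on $h$, while $\ell_2\to0$ as $h\to0$. So we can fix $h$ with $hb_1<1$ and $\log\gamma/\log\ell_2<\varepsilon$. We then fix $\beta\in(0,\frac12]$ so small that $b_2\ell_1^\beta>1$.

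Let $u$ be given by Lemma \ref{iter}. Since $\gamma b_1>\theta/b_2^2>1$, there is $p\in(0,1)$ with $\gamma b_1^p>1$. Then
\[
\int_{\cC\cap\Reg(u)}|D^2u|^p\ge|E_0|\sum_{j\ge0}(\gamma b_1^p)^j=\infty .
\]
The area is infinite as well, because $\gamma b_1b_2^2>1$. Also $\dim_{\mathcal H}\Sing(u)>3-\varepsilon$.

Define $\hat u$ and $\psi$ by \eqref{U}, with $c$ and $K$ chosen as before. They have the required properties, with H\"older exponent $\beta$. Finally, if $D\hat u$ were in $BV(B_{1/2})$, then $|D^2\hat u|$ would be integrable on $B_{1/2}\cap\Reg(\hat u)$, and so would $|D^2\hat u|^p$.
\end{proof}

\section{Proof of Theorem \ref{pos}}
\begin{proof}
The statement is local. We write $\sigma_2(A)=\frac12((\tr A)^2-|A|^2)$, where $|A|$ is the Frobenius norm.

\medskip\noindent
Step 1. Supercritical phase.

By symmetry, assume that $\psi\ge(n-2)\frac\pi2+\delta$ in a ball. Every test function from above has Hessian at least $-\cot\delta\,I$. So $u+\frac12\cot\delta\,|x|^2$ is convex, and $Du\in BV_{loc}$. On $\Reg(u)$ the area density is at most $\det(D^2u+(1+2\cot\delta)I)$. This is the Jacobian of the gradient of a strictly convex function. That map is injective and locally bounded, so the area is locally finite.

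\medskip\noindent
Step 2. Approximation in the remaining cases.

We may now assume that $|\psi|\le\vartheta$ on $\overline{B_{2r}}\subset\Omega$, where either $n\le3$ and $\vartheta<\frac\pi2$, or $n=4$ and $\vartheta=0$. Let $M>0$ be a Lipschitz constant for $u$ on $\overline{B_{2r}}$. For small $\tau>0$ define, on $B_r$,
\[
\underline u(x)=\max_{y\in\overline{B_{2r}}}\Big(u(y)-\frac{|x-y|^2}{2\tau}\Big)-M^2\tau,\qquad
\overline u(x)=\min_{y\in\overline{B_{2r}}}\Big(u(y)+\frac{|x-y|^2}{2\tau}\Big)+M^2\tau .
\]
Then $\underline u<u<\overline u$ and $\overline u-\underline u\le2M^2\tau$. By the standard properties of sup and inf convolutions \cite{CIL}, we have $D^2\underline u\ge-I/\tau$ and $D^2\overline u\le I/\tau$ as distributions, and
\[
F(D^2\underline u)\ge-\vartheta,\qquad F(D^2\overline u)\le\vartheta
\]
at the points where these functions are twice differentiable.

Let $v=v_\tau$ minimize $\int_{B_r}|Dv|^2$ among functions in $u+H^1_0(B_r)$ with $\underline u\le v\le\overline u$. We use the Lewy-Stampacchia inequality for two obstacles \cite[Chapter 4]{Tr}: if $\Delta\underline u\ge-m$ and $\Delta\overline u\le m$ as distributions, for a constant $m\ge0$, then $|\Delta v|\le m$. Hence $v\in W^{2,p}_{loc}$ for all $p<\infty$, and $v$ is twice differentiable almost everywhere. Also $\Delta v\le0$ where $v<\overline u$, and $\Delta v\ge0$ where $v>\underline u$.

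Since $u$ is a competitor, $\int|Dv_\tau|^2\le\int|Du|^2$. Together with $v_\tau\to u$ uniformly, this gives $Dv_\tau\to Du$ in $L^2(B_r)$.

\medskip\noindent
Step 3. A pointwise inequality.

\begin{claim}
Almost everywhere in $B_r$, the matrix $A=D^2v$ satisfies $|A|\le C(\vartheta)\,(1-\sigma_2(A))$.
\end{claim}

Where $\underline u<v<\overline u$, we have $\tr A=0$, so $1-\sigma_2(A)=1+\frac12|A|^2\ge|A|$. At almost every point where $v=\underline u$, we have $\tr A\le0$ and $A\ge D^2\underline u$, so $F(A)\ge-\vartheta$. If $F(A)\ge0$, the claim is Lemma \ref{alg}. If $-\vartheta\le F(A)<0$, then $n\le3$, and the real part of \eqref{cal} gives
\begin{equation}\label{cos}
1-\sigma_2(A)=\cos F(A)\,\sqrt{\det(I+A^2)}\ge|A|\cos\vartheta .
\end{equation}
Where $v=\overline u$, the same argument applies to $-A$. This proves the claim.

\medskip\noindent
Step 4. Passing to the limit.

For $v\in W^{2,2}_{loc}$ and $\zeta\in C_c^\infty(B_r)$,
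\begin{equation}\label{weak}
\int\zeta\,\big(1-\sigma_2(D^2v)\big)=\int\zeta-\frac12\int\big(D^2\zeta\,Dv\cdot Dv-\Delta\zeta\,|Dv|^2\big).
\end{equation}
For $v=v_\tau$ the right side is bounded independently of $\tau$. By the claim, $D^2v_\tau$ is bounded in $L^1_{loc}(B_r)$. Hence $Du\in BV_{loc}(B_r)$.

Let $\tau\to0$ in \eqref{weak}. The right side, with $u$ in place of $v$, defines a nonnegative distribution, hence a Radon measure on $B_r$. On $\Reg(u)$ this measure has density $1-\sigma_2(D^2u)$. If $n\le3$, the identity in \eqref{cos} shows that this density is at least $\cos\vartheta$ times the area density. So the area is locally finite.
\end{proof}

\section{Appendix}
The first lemma was used in Lemma \ref{lam}, and the second in Step 3 of section five.

\begin{lemma}\label{chain}
Let $A,B\in\cS$ with $|\det A|\le|\det B|$. There is a finite chain $A=A_0,\dots,A_k=B$ in $\cS$ along which $|\det|$ is nondecreasing and each $A_{i+1}-A_i$ has rank at most one.
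\end{lemma}
\begin{proof}
Multiplying one eigenvalue of $A$ by $\det B/\det A$ is a change of rank at most one. So we may assume $\det A=\det B$. Let $\Sigma$ be this level set of $\det$ in $\cS$. It is a connected five dimensional manifold, since $SL(3,\R)$ acts transitively on it by congruence. Being joined by a chain in $\Sigma$ is an equivalence relation, so it suffices to show that its classes are open. After a congruence, it suffices to show that the class of $J$ contains a neighborhood of $J$.

If $J\nu\cdot\nu=0$, then $M_\nu(c)=I+\frac c2J\nu\otimes\nu$ has determinant one, and
\[
M_\nu(c)^TJM_\nu(c)=J+c\,\nu\otimes\nu .
\]
A quadratic form that vanishes on the cone $\{J\nu\cdot\nu=0\}$ is a multiple of $J$. So we can choose $\nu_1,\dots,\nu_5$ in this cone such that the $\nu_i\otimes\nu_i$ span the tangent space $\{X:\tr(JX)=0\}$ of $\Sigma$ at $J$. Put $M=M_{\nu_5}(c_5)\cdots M_{\nu_1}(c_1)$. The partial products give a chain in $\Sigma$ from $J$ to $M^TJM$. The map $c\mapsto M^TJM$ has differential $c\mapsto\sum c_i\,\nu_i\otimes\nu_i$ at $0$. By the inverse function theorem, its image contains a neighborhood of $J$ in $\Sigma$.
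\end{proof}

\begin{lemma}\label{alg}
Let $A$ be a symmetric $n\times n$ matrix with $n\le4$ and $\tr A\le0\le F(A)$. Then $|A|\le C(1-\sigma_2(A))$ for an absolute constant $C$.
\end{lemma}
\begin{proof}
Let $P$ be the sum of the positive eigenvalues and $-M$ the sum of the negative ones. Then $P\le M$, and we may assume $M>0$. Since $\arctan$ is subadditive on $[0,\infty)$ and $F(A)\ge0$,
\begin{equation}\label{sub}
\arctan M\le\sum_{\lambda_i<0}\arctan|\lambda_i|\le\sum_{\lambda_i>0}\arctan\lambda_i\le P .
\end{equation}
There are at most three positive eigenvalues, so their pairwise products add up to at most $P^2/3\le PM/3$.

Suppose there are at least two negative eigenvalues. Then the first inequality in \eqref{sub} is strict. A single positive eigenvalue would give $\arctan M<\arctan P$, which is impossible. So there are exactly two eigenvalues of each sign. By concavity, the third member of \eqref{sub} is at most $2\arctan(P/2)$. One of the two negative eigenvalues therefore has modulus at most $P/2$, and their product is at most $PM/2$.

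In all cases,
\[
-\sigma_2(A)\ge PM-\tfrac13PM-\tfrac12PM\ge\tfrac16M\arctan M .
\]
Since $|A|\le P+M\le2M$, the lemma follows.
\end{proof}

\end{document}
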